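\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exm}[Thm]{Example}

\newcommand\A{\mathbb{A}}
\newcommand\C{\mathbb{C}}
\renewcommand\P{\mathbb{P}}
\newcommand\R{\mathbb{R}}
\newcommand\SO{\mathrm{SO}}
\newcommand\conv{\operatorname{conv}}
\newcommand\tX{\widetilde{X}}
\newcommand\spn[1]{\langle #1\rangle}
\renewcommand\epsilon{\varepsilon}

\begin{document}
\title[Secant Varieties in the Algebraic Boundary]{Secant Varieties in the Algebraic Boundary of Convex Hulls of Curves and of $\SO(2)$-Orbitopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

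\begin{abstract}
Let $X\subset\A^{2r}$ be an irreducible real curve with compact, Zariski-dense real locus and full-dimensional convex hull $C$. We prove that the secant hypersurface of $X$ is a component of the algebraic boundary of $C$ whenever some line contains the singular points of $X$ in $\partial C$ and meets all but finitely many of the stationary bisecants spanned by segments in $\partial C$. The line cannot be replaced by a plane. The theorem applies to every $\SO(2)$-orbitope. We deduce that, in every dimension, the universal $\SO(2)$-orbitope is the only one that is basic closed, the only one with irreducible algebraic boundary, and the only one without non-exposed faces.
\end{abstract}
\maketitle

\section{Introduction}
The \emph{algebraic boundary} $\partial_aC$ of a convex semi-algebraic set $C$ is the Zariski closure of its euclidean boundary. Its components can prevent $C$ from being \emph{basic closed}, that is, the solution set of finitely many weak polynomial inequalities, and hence from being a \emph{spectrahedron}, the solution set of a linear matrix inequality. Sanyal, Sottile and Sturmfels \cite{SSS} asked which \emph{orbitopes}, convex hulls of orbits of compact groups, have these properties. For $\SO(2)$, the orbitopes are up to affine isomorphism the sets
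\[
C_A=\conv\{(\cos a_1\theta,\sin a_1\theta,\ldots,\cos a_r\theta,\sin a_r\theta)\colon\theta\in\R\}\subset\R^{2r},
\]
where $A=\{a_1<\ldots<a_r\}$ is a set of positive integers with greatest common divisor $1$. The \emph{universal} orbitope, with $A=\{1,\ldots,r\}$, is a spectrahedron (\cite{SSS}, Theorem 5.2).

Ranestad and Sturmfels \cite{RS1} give a list of candidates for the components of the algebraic boundary of a convex hull. Which candidates occur is a question about real points, see also \cite{Sinn2}. For a curve $X\subset\A^{2r}$, the first candidate is the secant hypersurface $S_{r-1}(X)$, swept out by the spans of $r$ points of $X$. Our starting point is the following theorem of Sinn.

\begin{Thm*}[\cite{Sinn}, Theorem 4.6]
Suppose that $X\subset\A^{2r}$ is an irreducible curve with Zariski-dense real points and that $C=\conv(X(\R))$ is full-dimensional. Let $M\subset X(\R)^r$ be the set of tuples whose convex hull is a face of $C$. Then $S_{r-1}(X)$ is a component of $\partial_aC$ exactly when $\dim M=r$.
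\end{Thm*}

To apply this criterion, one has to know the faces beforehand. Sinn takes them from Smilansky \cite{Smi} for $r=2$ and from Barvinok and Novik \cite{BN} for $A=\{1,3,\ldots,2r-1\}$, and concludes that the non-universal orbitopes in these two families are not basic closed. Later work on faces \cite{Vin,BLN} concerns the second family, where any $r$ nearby points span a face. That property already fails for $A=\{2,3\}$ by \cite{Smi}. In another direction, Kummer and Sinn \cite{KS} and Agostini, Kummer and Park \cite{AKP} study special embeddings of $M$-curves, for which $S_{r-1}(X)$ bounds the convex hull of one component of the real locus and this convex hull is a spectrahedron.

We show that the condition $\dim M=r$ holds automatically, unless $X$ is degenerate in a way that can be seen on single points and pairs of points. A \emph{stationary chord} of $C$ is a segment in $\partial C$ that joins two distinct non-singular points of $X(\R)$ whose tangent lines meet in projective space. The line it spans is a stationary bisecant, cf.~\cite{RS2}. Our main result is the following.

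\begin{Thm*}
Let $X\subset\A^{2r}$ be an irreducible curve such that $X(\R)$ is compact and Zariski-dense, and such that $C=\conv(X(\R))$ is full-dimensional. Suppose that some real line in $\P^{2r}$ contains the singular points of $X$ in $\partial C$ and meets the lines spanned by all but finitely many stationary chords. Then $S_{r-1}(X)$ is an irreducible component of $\partial_aC$.

For every $r\geq2$, the statement with a plane in place of the line is false, even for non-singular $X$.
\end{Thm*}

This is a case of Theorem \ref{Thm:Main}, which gives the optimal statement for every ambient dimension and for a linear space of any positive dimension in place of the line. An $\SO(2)$-orbitope turns out to have no stationary chords at all. This settles the questions of \cite{Sinn} on the secant component and on basic closedness for every $A$.

\begin{Thm*}
For every $\SO(2)$-orbitope $C_A$, the secant hypersurface of the orbit is an irreducible component of $\partial_aC_A$. If $A\neq\{1,\ldots,r\}$, then $\partial_aC_A$ is reducible, $C_A$ has non-exposed faces, and $C_A$ is not basic closed.
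\end{Thm*}

For spectrahedra, the classification does not need the group action.

\begin{Thm*}
Let $X\subset\A^{2r}$ be an irreducible curve whose real locus is compact, consists of non-singular points and has a full-dimensional convex hull $C$ with only finitely many stationary chords. Then $C$ is a spectrahedron if and only if the projective closure of $X$ is a rational normal curve.
\end{Thm*}

We do not classify the curves that violate the hypothesis of the main theorem, and we do not list the remaining components of $\partial_aC_A$.

Two curves in $\R^4$ illustrate the method. The edges through an exposed point are found by projecting from the tangent line at this point and taking the convex hull $K$ of the resulting plane curve. If $K$ is not a polygon, the point lies on a one-parameter family of edges. If $K$ is a polygon, its vertices are cusps, and these come from tangent lines that meet the centre of projection. For the curve
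\[
z_0^2=1-s,\qquad z_1^2=1+s,\qquad z_2^2=2+s,
\]
the set $K$ is a triangle, and the algebraic boundary consists only of these three quadrics. For $C_{\{1,3\}}$, the only real cusp comes from the antipodal point. It lies in the interior of $K$, so $K$ is not a polygon. In higher dimensions we project from several tangent lines at once. The main point is that every cusp is still caused by a single one of them.

Section \ref{sec:Setup} fixes notation. Section \ref{sec:Tan} proves the statement about cusps, over the complex numbers. The main theorem and its sharpness are in Section \ref{sec:Main}. Section \ref{sec:Basic} treats further boundary components, basic closedness and spectrahedra, and Section \ref{sec:Orb} applies the results to $\SO(2)$-orbitopes.

\section{Setup and basic facts}\label{sec:Setup}
Throughout, $X\subset\A^n$, $n\geq2$, is an irreducible curve over $\R$ such that $X(\R)$ is compact and Zariski-dense and $C=\conv(X(\R))$ has non-empty interior. So $X$ is irreducible over $\C$ and lies in no hyperplane. The variety $\partial_aC$ has pure dimension $n-1$, and if $C$ is basic closed, then no regular point of $\partial_aC$ is an interior point of $C$ (\cite{Sinn}, Lemma 4.2). For standard facts on semi-algebraic sets we refer to \cite{BCR}.

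Let $\nu\colon\tX\to\bar X\subset\P^n$ be the normalisation of the projective closure, and put $\Gamma=\tX(\R)$. This is a finite union of circles, and $X(\R)$ consists of $\nu(\Gamma)$ and finitely many isolated points. Locally, $\nu$ lifts to a holomorphic map $\gamma$ with values in $\C^{n+1}\setminus\{0\}$. Near $\Gamma$ we take $\gamma=(1,\nu)$ and use real local coordinates. Let $V$ be the space of affine functions on $\A^n$, viewed as linear forms in $n+1$ variables. We write $g(y)$ for $g(\gamma(y))$. Coefficients are complex in this section and the next, and real afterwards.

\begin{Def}
For an effective divisor $D=\sum m_it_i$ on $\tX$ with distinct $t_i$, let $\spn{D}$ be the linear span of the vectors $\gamma^{(j)}(t_i)$, $0\leq j<m_i$, and let $V(-D)\subset V$ be its annihilator. We call $D$ \emph{independent} if $\dim\spn{D}=\deg D$, and \emph{dependent} otherwise. A tuple $t\in\tX^k$ also stands for the divisor $t_1+\ldots+t_k$.
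\end{Def}

A statement holds for \emph{general} $t$ if it holds outside a proper Zariski-closed subset of $\tX^k$. Every non-empty euclidean open subset of $\tX^k$ or $\Gamma^k$ contains general tuples. We will use that a constructible subset of $\tX^k\times\tX$ with Zariski-dense image in $\tX^k$ contains the graph of a holomorphic map $t\mapsto y(t)$ on some polydisc.

\begin{Lem}\label{Lem:Wronski}
Fix a subspace $W\subset\C^{n+1}$ and integers $m_1,\ldots,m_k\geq1$. For general $t\in\tX^k$,
\[
\dim\big(W+\spn{\textstyle\sum m_it_i}\big)=\min\big(n+1,\ \dim W+\textstyle\sum m_i\big).
\]
\end{Lem}

\begin{proof}
Maximal rank is an open condition, so by induction we may take $k=1$. Let $d$ be the dimension of the annihilator of $W$ in $V$. The Wronskian of a basis of this annihilator does not vanish identically. Hence the orders of vanishing of its non-zero elements at a general point are $0,\ldots,d-1$.
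\end{proof}

The secant variety $S_{k-1}(X)$ is the Zariski closure of the union of the spans of $k$ points of $X$. It is irreducible. By Terracini's lemma, the tangent space to the cone over it at a general point $\sum\lambda_i\gamma(t_i)$ is $\spn{2t}$. So $S_{r-1}(X)$ is a hypersurface if $n=2r$.

\begin{Lem}\label{Lem:Diff}
Let $D_t=\sum m_it_i$ with fixed $m_i\geq1$ and $\sum m_i\leq n$. Let $y(t)$ be analytic on an open subset of $\tX^k$ or $\Gamma^k$, and suppose that $\spn{2y(t)}\subset\spn{D_t}$ for all $t$. Then $\gamma(y(t))\in\spn{D_t-t}$ for general $t$.
\end{Lem}

\begin{proof}
Near a general $t$, write $\gamma(y)=\sum_i\sum_{j<m_i}a_{ij}\gamma^{(j)}(t_i)$ with analytic $a_{ij}$. Differentiation with respect to $t_i$ gives $a_{i,m_i-1}\gamma^{(m_i)}(t_i)\in\spn{D_t}$. As $D_t+t_i$ is independent, $a_{i,m_i-1}=0$.
\end{proof}

The general position theorem (\cite{ACGH}, Chapter III, \S1) says that any $n$ points of a general hyperplane section of $\bar X$ are linearly independent. In particular, the span of at most $n-1$ general points contains no further point of $\bar X$. This gives the known fact that curves are not weakly defective, see \cite{CC} and compare \cite{BP}, Proposition 3.2.

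\begin{Cor}\label{Cor:Contact}
Let $2\leq 2m\leq n$ and let $u\in\tX^m$ be general. If $\spn{2y}\subset\spn{2u}$, then $y$ is one of the $u_i$.
\end{Cor}

\begin{proof}
Otherwise there is a holomorphic family $y(u)$ of counterexamples. Lemma \ref{Lem:Diff} gives $\gamma(y(u))\in\spn{u}$, contradicting the general position theorem.
\end{proof}

\section{Tangential Projections of a Curve}\label{sec:Tan}
If $t\in\tX^k$, $2k<n$, and $2t$ is independent, then the projection with centre $\spn{2t}$ induces a morphism $\pi_t\colon\tX\to\P^{n-2k}$, called the \emph{tangential projection}. We allow $k=0$. The tuples $u$ for which $2u$ is dependent form the Terracini locus studied by Ballico and Chiantini \cite{BC}. Part (b) of the next theorem says that, in codimension one, this locus comes from single points and pairs. Part (a) is well known, cf.~\cite{CC,CR}.

\begin{Thm}\label{Thm:Tan}
Let $2k+2\leq n$ and let $t\in\tX^k$ be general.\\
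(a) The morphism $\pi_t$ is birational onto its image.\\
(b) If $y\in\tX$ and $2t+2y$ is dependent, then $y\notin\{t_1,\ldots,t_k\}$, and one of the divisors $2y$, $2t_1+2y,\ldots,2t_k+2y$ is dependent.
\end{Thm}

\begin{proof}
(a) Otherwise, for general $y$ there is a point $y'\notin\{t_1,\ldots,t_k,y\}$ such that $\pi_t$ maps neighbourhoods of $y$ and $y'$ isomorphically to the same smooth branch, and neither point is a base point of $V(-2t)$. Then $V(-2t-2y)=V(-2t-2y')$. This contradicts Corollary \ref{Cor:Contact} for $u=(t,y)$.

(b) The divisors $2t+2t_i$ are independent by Lemma \ref{Lem:Wronski}, which gives the first claim. If the second one fails, there is a holomorphic map $y(t)$ on a polydisc such that $2t+2y$ is dependent, while $2y$ and all $2t_i+2y$ are independent. Let $t_J$ be the tuple of those variables on which $y$ actually depends. Fixing $t_J$ and moving the other variables, we see from Lemma \ref{Lem:Wronski} that $2t_J+2y$ is already dependent. So $m=|J|+1$ satisfies $m\geq3$ and $2m\leq n$.

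Write $s=(s_1,\ldots,s_m)=(t_J,y)$ and let $H\subset\tX^m$ be the graph of $y$. After shrinking $H$, no partial derivative of $y$ has a zero, so any $m-1$ of the $s_i$ are local coordinates on $H$. For $i\neq j$, let $\partial_{ij}$ be the vector field on $H$ with $\partial_{ij}s_i=1$ and $\partial_{ij}s_l=0$ for $l\neq i,j$. On a connected open subset of $H$ where $\dim\spn{2s}$ is constant, there is locally a non-trivial relation
\begin{equation}\label{eq:rel}
\sum_{i=1}^m\big(\alpha_i\gamma(s_i)+\beta_i\gamma'(s_i)\big)=0
\end{equation}
with holomorphic coefficients. Choose the open set and the relation so that $B=\{i\colon\beta_i\not\equiv0\}$ is as large as possible. For no $i$ do both $\alpha_i$ and $\beta_i$ vanish identically, because the other $m-1$ points move freely and Lemma \ref{Lem:Wronski} applies to them.

Suppose that two distinct indices $i,j$ lie outside $B$. Applying $\partial_{ij}$ to \eqref{eq:rel} gives a relation of the same form in which $\gamma'(s_i)$ has the coefficient $\alpha_i\not\equiv0$. Adding a general constant multiple of it to \eqref{eq:rel} enlarges $B$, a contradiction. So we may assume that $1,\ldots,m-1\in B$. We now work at a point of $H$ where $\beta_1\cdots\beta_{m-1}\neq0$ and $(s_1,\ldots,s_{m-1})$ is general.

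For $i<m$, applying $\partial_{im}$ to \eqref{eq:rel} shows that $\gamma''(s_i)\in\spn{2s+s_m}$. Hence $\spn{3s}=\spn{2s+s_m}$, and since $2s$ is dependent,
\[
\dim\spn{3s}\leq 2m.
\]
Again let $i<m$. As $m\geq3$, there are $j,l$ such that $i,j,l$ are distinct. Apply $\partial_{il}\partial_{ij}$ to \eqref{eq:rel}. The only point moved by both vector fields is $s_i$, so the only term with a third derivative of $\gamma$ is $\beta_i\gamma'''(s_i)$. Thus $\gamma'''(s_i)\in\spn{3s}$. By Lemma \ref{Lem:Wronski},
\[
\dim\spn{3s}\geq\dim\spn{4s_1+\ldots+4s_{m-1}}=\min(n+1,4m-4)\geq2m+1.
\]
This contradiction proves (b).
\end{proof}

The following characterisation of rational normal curves is known in essence, cf.~\cite{CR}. We need it only for spectrahedra.

\begin{Lem}\label{Lem:Conic}
Let $n=2r$. If $\pi_t(\tX)$ is a conic for general $t\in\tX^{r-1}$, then $\bar X$ is a rational normal curve.
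\end{Lem}

\begin{proof}
By Theorem \ref{Thm:Tan}(a), $\tX\cong\P^1$ over $\C$. Let $d_k$ be the degree of $\pi_t(\tX)$ for general $t\in\tX^k$. We prove $d_k=n-2k$ by descending induction, starting from $d_{r-1}=2$. The case $k=0$ is the claim.

Assume the formula for some $k\geq1$, and put $d=d_{k-1}$ and $N=n-2k+2\geq4$. Fix a general $t\in\tX^{k-1}$. Removing the base divisor from $V(-2t)$ gives an $(N+1)$-dimensional space $W$ of binary forms of degree $d$ without common zero. For general $x$, the space $W(-2x)$ of forms in $W$ with a double zero at $x$ has dimension $N-1$, and its greatest common divisor $b_x$ has degree $d-d_k=d-N+2$. For a zero $z$ of $b_x$ and general $x'$, the space $W(-z-2x')$ has dimension $N-2$, so $z$ is not a zero of $b_{x'}$. Therefore $b_xb_{x'}$ divides all forms in $W(-2x-2x')$, and
\[
0<N-3\leq\dim W(-2x-2x')\leq d-2(d-N+2)+1.
\]
This says $d\leq N$, and $d\geq N$ because $\dim W=N+1$.
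\end{proof}

\section{Convex Hulls of Curves and their Secant Varieties}\label{sec:Main}
Not all singular points matter for the main theorem. For instance, nodes with real branches are harmless.

\begin{Def}
(a) A point of $X(\R)$ is a \emph{tip} if it is not of the form $\nu(y)$ with $y\in\Gamma$ and $\nu'(y)\neq0$. Every tip is a singular point.\\
(b) A real linear subspace $\Lambda\subsetneq\P^n$, possibly empty, is an \emph{axis} of $C$ if it contains all tips in $\partial C$ and meets the lines spanned by all but finitely many stationary chords.\\
(c) A tuple $t\in\Gamma^k$ is \emph{stable} if the $\nu(t_i)$ are distinct non-singular points, $2t$ is independent, and there is an $f\in V$ that is non-negative on $X(\R)$, vanishes there exactly at the $\nu(t_i)$, and satisfies $f''(t_i)>0$ for all $i$. We call $f$ a \emph{witness} for $t$ and write $R_k$ for the set of stable $k$-tuples. The empty tuple is stable, with witness $1$.
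\end{Def}

\begin{Lem}\label{Lem:Stable}
Let $k\geq1$. The set $R_k$ is open, semi-algebraic and invariant under permutations. Subtuples of stable tuples are stable. Every $t\in R_k$ spans an exposed face of $C$ that is a $(k-1)$-simplex. If $R_k\neq\emptyset$, the union of these faces is Zariski-dense in $S_{k-1}(X)$.
\end{Lem}

\begin{proof}
Let $f$ be a witness for $t$. The spaces $V(-2u)$ have constant dimension for $u$ near $t$, so $f$ extends to a continuous family $f_u\in V(-2u)$. For $u$ close to $t$, we have $f_u''>0$ on fixed small arcs around the $t_i$ and $f_u>0$ on the compact rest of $X(\R)$. So $u$ is stable. To delete $t_k$, replace $f$ by $f+\epsilon g$, where $g\in V(-2t_1-\ldots-2t_{k-1})$, $g(t_k)>0$, and $\epsilon>0$ is small. The last claim holds because non-empty open subsets of $\Gamma^k\times\R^k$ are Zariski-dense in $\tX^k\times\C^k$. The remaining claims follow from the definition.
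\end{proof}

Let $t\in R_k$ have the witness $f$, and let $2k+2\leq n$. For $g\in V(-2t)$, the quotient $g/f$ extends to a continuous function on $X(\R)$ that is analytic on $\Gamma$. So the tangential projection maps $X(\R)$ continuously into the affine chart $\{f\neq0\}=\R^{n-2k}$, whose affine functions are these quotients. We denote this map by $\pi_t$ as well, and put
\[
K_t=\conv(\pi_t(X(\R)))\subset\R^{n-2k},\qquad E_t=\{y\in\Gamma\colon(t,y)\in R_{k+1}\}.
\]
The set $K_t$ is compact and full-dimensional. The map $\pi_t$ is an immersion at $y\in\Gamma$ if and only if $2t+2y$ is independent. This includes the case $y=t_i$.

\begin{Lem}\label{Lem:Exposed}
Let $2k+2\leq n$ and let $t\in R_k$ be general. Then $\pi_t$ maps $E_t$ injectively to the set of exposed points of $K_t$, and the image misses only finitely many of them.
\end{Lem}

\begin{proof}
If $g$ is a witness for $(t,y)$, then $g/f$ is non-negative on $X(\R)$ and vanishes only at $\nu(y)$. This proves the first claim.

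By Theorem \ref{Thm:Tan}(a) and Lemma \ref{Lem:Wronski}, all but finitely many points of $\pi_t(X(\R))$ have a single preimage $\nu(y)$ in $X(\R)$, where $\nu(y)$ is non-singular, $y$ is none of the $t_i$, and $2t+3y$ is independent. Suppose that such a point is exposed, say by $g/f\geq0$. Choose $h\in V(-2t-2y)$ with $h''(y)>0$. For small $\epsilon>0$, the function $(g+\epsilon h)/f$ is still positive on $X(\R)\setminus\{\nu(y)\}$, and its second derivative at $y$ is positive. So $g+\epsilon h$ is a witness for $(t,y)$.
\end{proof}

\begin{Lem}\label{Lem:Cusps}
Let $\Lambda$ be an axis, let $2k+2\leq n$, and let $t\in R_k$ be general. For every $p\in X(\R)$ with $\pi_t(p)\in\partial K_t$, one of the following holds.\\
(a) We have $p=\nu(y)$ for some $y\in\Gamma$ such that $2t+2y$ is independent.\\
(b) We have $(g/f)(p)=0$ for all $g\in V(-2t)$ that vanish on $\Lambda$.
\end{Lem}

\begin{proof}
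If $p=\nu(t_i)$, then (a) holds. So assume $f(p)>0$. Since $\pi_t(p)\in\partial K_t$, some non-zero element of $V(-2t)$ is non-negative on $X(\R)$ and vanishes at $p$. Hence $p$ and all segments $[\nu(t_i),p]$ lie in $\partial C$. If $p$ is a tip, then $p\in\Lambda$ and (b) holds.

Otherwise $p=\nu(y)$ with $2y$ independent. If (a) fails, then $2t_i+2y$ is dependent for some $i$, by Theorem \ref{Thm:Tan}(b). As $t_i$ is general, Lemma \ref{Lem:Wronski} shows that $y$ is not one of the finitely many points over singular points of $X$. So $[\nu(t_i),p]$ is a stationary chord. Again since $t_i$ is general, this chord is not one of the finitely many exceptions in the definition of an axis, and $\nu(t_i)\notin\Lambda$. Thus $p$ lies on a line joining $\nu(t_i)$ to a point of $\Lambda$, which gives (b).
\end{proof}

\begin{Thm}\label{Thm:Main}
Suppose that $C$ has an axis of dimension $e\geq1$, and let $k\geq1$ satisfy
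\[
2k\leq n-e+1.
\]
Then $R_k\neq\emptyset$. So a non-empty open set of $k$-tuples of real points of $X$ span exposed simplicial faces of $C$, and $S_{k-1}(X)\subset\partial_aC$.

In particular, if $n=2r$ and some line is an axis, then $S_{r-1}(X)$ is an irreducible component of $\partial_aC$.
\end{Thm}

\begin{proof}
Since $R_0\neq\emptyset$, it suffices to show that $R_j\neq\emptyset$ and $n-2j\geq e+1$ imply $R_{j+1}\neq\emptyset$. Note that $2j+2\leq n$. Let $t\in R_j$ be general and suppose that $E_t=\emptyset$. By Lemma \ref{Lem:Exposed}, $K_t$ has finitely many exposed points. They are dense in the extreme points by Straszewicz's theorem, so $K_t$ is a polytope.

Every vertex of $K_t$ has the form $\pi_t(p)$ with $p\in X(\R)$. An immersed open arc in a polytope cannot pass through a vertex, so $p$ satisfies (b) in Lemma \ref{Lem:Cusps}. Hence, if $g\in V(-2t)$ vanishes on the axis, then $g/f$ vanishes at all vertices, and $g=0$. It follows that $n+1-2j=\dim V(-2t)\leq e+1$, a contradiction.

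The other assertions follow from Lemma \ref{Lem:Stable} and, for $n=2r$, from $\dim S_{r-1}(X)=n-1=\dim\partial_aC$.
\end{proof}

The bound on $k$ is optimal for all $n$ and $e$.

\begin{Prop}\label{Prop:Sharp}
Let $1\leq e\leq n-1$ and $\ell=\lfloor(n-e+1)/2\rfloor$. There is a non-singular curve $X\subset\A^n$ as in Section \ref{sec:Setup} such that $C$ has an axis of dimension $e$, and the $(\ell+1)$-tuples of real points that lie on a supporting hyperplane form a set of dimension at most $\ell$. For $n=2r\geq4$ and $e=2$, the variety $S_{r-1}(X)$ is not a component of $\partial_aC$.
\end{Prop}

\begin{proof}
First let $n-e=2\ell$. Put $p_0=1-s$ and $p_j=j+s$ for $1\leq j\leq e$, and let
\[
X=\{(s,s^2,\ldots,s^{2\ell-1},z_0,\ldots,z_e)\colon z_j^2=p_j(s)\text{ for all }j\}.
\]
The $p_j$ have distinct simple zeros. Hence $X$ is non-singular, irreducible and contained in no hyperplane. Its real points lie over $[-1,1]$.

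Let $P(s)+\sum c_jz_j$ be a non-zero affine function that is non-negative on $X(\R)$. Its minimum on the fibre over $s$ is $\varphi(s)=P(s)-\sum|c_j|\sqrt{p_j(s)}$. The derivatives of $\sqrt{p_j}$ of positive even order are negative. So either $\varphi^{(2\ell)}>0$ on $(-1,1)$, or $\varphi$ is a non-zero polynomial of degree less than $2\ell$. By Rolle's theorem, $\varphi$ has at most $2\ell$ zeros in $(-1,1)$ counted with multiplicity, hence at most $\ell$ distinct ones. Among $\ell+1$ points on a supporting hyperplane, therefore, two have the same value of $s$ or one has $s=\pm1$. This is the dimension bound.

Let $\Lambda$ be the span of the points at infinity of the $z_j$-axes. It has dimension $e$ and meets every line joining two points with the same value of $s$. Two points with different values in $(-1,1)$ do not span a stationary chord. For $\ell=1$ they lie on no supporting hyperplane, and for $\ell\geq2$ their tangent lines project to skew tangent lines of the twisted cubic. Each of the finitely many points with $s=\pm1$ is an end point of only finitely many stationary chords, by Lemma \ref{Lem:Wronski}. So $\Lambda$ is an axis.

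If $n-e$ is odd and $e\geq2$, take the curve for $e-1$ and enlarge its axis. If $n-e$ is odd and $e=1$, then $n=2\ell$ and $\ell+1$ general tangent lines span $\P^n$. Here we can take the curve of the universal orbitope, for which every line is an axis by Lemma \ref{Lem:NoChords} below.

For $n=2r$ and $e=2$ we have $\ell=r-1$, so the last claim follows from Sinn's theorem quoted in the introduction.
\end{proof}

\begin{Rem}
Compactness is not an essential restriction. Suppose that $X(\R)$ is unbounded. If $\overline C$ contains no line, then the closed cone over $\{1\}\times C$ is pointed. A linear form that is positive on its non-zero elements defines an affine chart containing the closure of $X(\R)$ in $\P^n(\R)$. This closure is the union of $\nu(\Gamma)$ and a finite set, and the proof of Theorem \ref{Thm:Main} applies to it unchanged, provided that tips and chords are taken in the new chart. If $\overline C$ contains a line and $n=2r$, then $\partial_aC$ is a cylinder. By Lemma \ref{Lem:Wronski}, the tangent hyperplanes of $S_{r-1}(X)$ have no common point, so $S_{r-1}(X)$ is not a component.
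\end{Rem}

\section{Further Components, Basic Closed Sets and Spectrahedra}\label{sec:Basic}
In this section we assume that $n=2r$, that all real points of $X$ are non-singular, and that $C$ has only finitely many stationary chords. We identify $X(\R)$ with $\Gamma$ and write $S=S_{r-1}(X)$. Every proper real linear subspace is an axis, so $R_r\neq\emptyset$ and $S$ is a component of $\partial_aC$. For $\Lambda=\emptyset$, case (b) of Lemma \ref{Lem:Cusps} is impossible, as $g=f$ shows. So for general $t\in R_{r-1}$,
\begin{equation}\label{eq:imm}
2t+2y\text{ is independent whenever }\pi_t(y)\in\partial K_t.
\end{equation}

\begin{Def}
The curve $\Gamma$ is \emph{convex} if no $g\in V$ has more than $2r$ simple zeros on $\Gamma$.
\end{Def}

\begin{Lem}\label{Lem:Convex}
If $R_r$ is dense in $\Gamma^r$, then $\Gamma$ is convex.
\end{Lem}

\begin{proof}
We use the Radon partition argument familiar from neighbourly polytopes. Suppose that $g$ has simple zeros $s_0,\ldots,s_{2r}$. They persist under small perturbations of $g$, so by the general position theorem we may assume that any $2r$ of the $\gamma(s_i)$ are linearly independent. Then the map sending $g$ to any $r$ of these zeros is a submersion. As $R_r$ is open and dense, we may further assume that any $r$ of them form a stable tuple.

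The $2r+1$ vectors $\gamma(s_i)\in\ker g$ satisfy a relation $\sum\lambda_i\gamma(s_i)=0$ with all $\lambda_i\neq0$. After a change of sign, at most $r$ coefficients are negative. Let $f$ be a witness for $r$ of the points, including all those with $\lambda_i<0$. Then $0=\sum\lambda_if(s_i)>0$, which is absurd.
\end{proof}

\begin{Prop}\label{Prop:BigFaces}
Suppose that $\Gamma$ is connected and $R_r$ is not dense in $\Gamma^r$. Then there are a non-empty open semi-algebraic set $U\subset R_{r-1}$ and a semi-algebraic family $(F_t)_{t\in U}$ of proper exposed faces of $C$ such that $t_1,\ldots,t_{r-1}\in F_t$ and $\dim F_t\geq r$.
\end{Prop}

\begin{proof}
\emph{Step 1.} There is a non-empty open set of tuples $t\in R_{r-1}$ for which $E_t$ is not dense in $\Gamma$. Otherwise almost every fibre of the semi-algebraic projection $R_r\to\Gamma^{r-1}$ would be empty or cofinite. Up to null sets, the indicator function of $R_r$ would be independent of the last variable, hence by symmetry of every variable, and so constant. But $R_r$ is open, non-empty and not dense.

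\emph{Step 2.} Fix a general $t$ in this open set. The plane convex set $K_t$ is semi-algebraic, so it has finitely many edges. By Lemma \ref{Lem:Exposed}, its boundary consists of these edges, the finitely many arcs of $\pi_t(E_t)$ and finitely many points. By \eqref{eq:imm}, every extreme point has a unique supporting line. So no two edges are adjacent, and $E_t\neq\emptyset$.

Since $\Gamma$ is connected, there is a point $y_0$ such that exactly one of its two sides in $\Gamma$ lies in $E_t$. Follow $\partial K_t$ along the image of this side and past $\pi_t(y_0)$. After at most one edge, we enter an arc of $\pi_t(E_t)$, which is the image of one side of a point $y_1$. We have $y_1\neq y_0$, because this is not the side along which we came. The images of $y_0$ and $y_1$ lie on a common supporting line. With \eqref{eq:imm}, we obtain a non-zero $g\in V$, non-negative on $\Gamma$, such that
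\begin{equation}\label{eq:pair}
y_0\neq y_1,\qquad y_0,y_1\in\overline{E_t},\qquad\spn{2t+2y_0}=\spn{2t+2y_1}=\ker g.
\end{equation}
From now on we use only \eqref{eq:pair}, which is symmetric in $y_0,y_1$. By semi-algebraic choice, we may assume that $y_0,y_1,g$ are semi-algebraic and analytic in $t$ on an open set $U$ of general tuples, and that each equation $y_j=t_i$ holds everywhere or nowhere on $U$. Put $F_t=C\cap\{g=0\}$.

\emph{Step 3.} We show that no equation $y_j=t_i$ holds. Suppose that $y_1=t_1$. Then $y_0$ is none of the $t_i$, because $V(-2t-2t_1-2t_i)=0$ for $i\neq1$. Lemma \ref{Lem:Diff} with $D_t=2t+2t_1$ gives
\begin{equation}\label{eq:osc}
\gamma(y_0)=c\,\gamma''(t_1)+b\,\gamma'(t_1)+\sum a_i\gamma(t_i)
\end{equation}
with analytic coefficients. Fix $t\in U$ with witness $f$. Then $c\neq0$, since $cf''(t_1)=f(y_0)>0$. Let $x$ be a local coordinate centred at $t_1$. As $V(-2t-3t_1)=0$, the space $V(-2t)$ has a basis $h_2,h_3,h_4$ with $h_j=x^j+O(x^{j+1})$, and after scaling $f$ we can take $h_2=f$.

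Move the first entry of the tuple from $t_1$ to $x$, write $y_0(x)$ for the resulting value of $y_0$, and apply the fixed functions $h_j$ to \eqref{eq:osc}. This gives
\[
h_j(y_0(x))=c\,j(j-1)x^{j-2}+O(x^{j-1}),\qquad j=2,3,4.
\]
In the affine coordinates $\xi=h_3/h_2$ and $\eta=h_4/h_2$, the points $\pi_t(y_0(x))$ therefore trace an arc $\eta=\frac23\xi^2+O(\xi^3)$ through the origin. The points $\pi_t(x)$ trace an arc $\eta=\xi^2+O(\xi^3)$. So for small $x\neq0$, the point $\pi_t(x)$ is interior to the convex hull of the first arc, hence to $K_t$. This contradicts $t_1\in\overline{E_t}$.

\emph{Step 4.} If $t+y_0+y_1$ is independent for some $t\in U$, then $\dim F_t\geq r$ on a neighbourhood of $t$, and we are done. Otherwise,
\begin{equation}\label{eq:dep}
\gamma(y_1)=c\,\gamma(y_0)+\sum a_i\gamma(t_i)
\end{equation}
on $U$, with analytic coefficients. Fix $t\in U$. Applying a witness shows that $c>0$. Since $y_0\neq y_1$, some $a_i$ is non-zero, say $a_1$. After exchanging $y_0$ and $y_1$ if necessary, $a_1>0$. If $\partial y_1/\partial t_1$ vanished at $t$, then differentiating \eqref{eq:dep} would show that $2t+2y_0$ is dependent. So when the first entry $x$ of the tuple moves through a neighbourhood of $t_1$, the point $y_1(x)$ covers a neighbourhood of $y_1$.

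By \eqref{eq:pair}, there is thus an $x\neq t_1$ arbitrarily close to $t_1$ with $y_1(x)\in E_t$. Apply a witness $h$ for $(t,y_1(x))$ to \eqref{eq:dep} at the moved tuple. We get
\[
0=h(y_1(x))=c(x)h(y_0(x))+a_1(x)h(x)>0,
\]
a contradiction.
\end{proof}

\begin{Thm}\label{Thm:Equiv}
If $\Gamma$ is connected, the following are equivalent.\\
(a) The curve $\Gamma$ is convex.\\
(b) Every proper face of $C$ has dimension at most $r-1$.\\
(c) The algebraic boundary of $C$ is irreducible.\\
(d) Every face of $C$ is exposed.\\
(e) The set $R_r$ is dense in $\Gamma^r$.
\end{Thm}

\begin{proof}
Lemma \ref{Lem:Convex} says that (e) implies (a). If a non-zero $g\geq0$ has $r+1$ zeros on $\Gamma$, then $g-\epsilon$ has at least $2r+2$ simple zeros for small $\epsilon>0$. So under (a), every supporting hyperplane contains at most $r$ points of $\Gamma$, and (b) follows. Under (b), Carath\'eodory's theorem gives $\partial C\subset S$, hence (c).

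Assume (e). By passing to limits, any $r$ distinct points of $\Gamma$ lie on a supporting hyperplane, and by (a) it contains no further point of $\Gamma$. Intersecting two such faces, we see that any set of at most $r$ points spans an exposed face. Every proper face lies in a supporting hyperplane and so is of this form. This proves (d).

Now assume that (e) fails, and let $F_t=C\cap\{g_t=0\}$, $t\in U$, be as in Proposition \ref{Prop:BigFaces}, with $g_t\geq0$ on $C$. We show that (d) and (c) fail.

For general $t\in U$, the polytope $F_t$ has the face $\conv(t_1,\ldots,t_{r-1})$ of dimension $r-2$. Choose a face $F'$ of $F_t$ of dimension $r-1$ containing it, and a vertex $y$ of $F'$ other than the $t_i$. Every supporting hyperplane of $C$ through $F'$ is given by an element of $V(-2t-2y)$. By \eqref{eq:imm}, this space is spanned by $g_t$. Since $F'\neq F_t$, the face $F'$ of $C$ is not exposed.

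The map $t\mapsto F_t$ has finite fibres, and distinct faces have disjoint relative interiors. So $T=\bigcup_{t\in U}F_t\subset\partial C$ has dimension at least $(r-1)+r$. Suppose that $T\subset S$. Then $T$ contains a non-empty open subset of the manifold $S_{\rm reg}(\R)$, which is Zariski-dense in $S$. At a point of this subset lying in $F_t$, the supporting hyperplane $\{g_t=0\}$ is the tangent hyperplane of $S$. Hence the dual variety of $S$ has dimension at most $r-1$. But by Terracini's lemma it contains the hyperplanes $\spn{2u}$ for general $u\in\tX^r$, and each of them arises from only finitely many $u$. So it has dimension $r$. This contradiction shows that $\partial_aC$ has a component other than $S$.
\end{proof}

The next theorem does not assume that $\Gamma$ is connected. The obstruction in (a), a secant component passing through the interior, is the one used in \cite{Sinn}.

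\begin{Thm}\label{Thm:Spec}
(a) If $C$ is basic closed, then $\Gamma$ is convex.\\
(b) The set $C$ is a spectrahedron if and only if $\bar X$ is a rational normal curve.
\end{Thm}

\begin{proof}
(a) Let $u\in\Gamma^r$ be general, and suppose that its barycentre is interior to $C$. Varying the points and the weights, we find a Zariski-dense subset of $S$ in the interior of $C$. As $S$ is a component of $\partial_aC$, this subset contains a regular point of $\partial_aC$, which is impossible for basic closed $C$. So the barycentre lies in $\partial C$, and some non-zero $g\geq0$ vanishes at all $u_i$. Then $\ker g=\spn{2u}$. By Corollary \ref{Cor:Contact}, $g$ has no other zeros on $\Gamma$, and $g''(u_i)\neq0$ by Lemma \ref{Lem:Wronski}. Thus $u$ is stable, and Lemma \ref{Lem:Convex} applies.

(b) If $\bar X$ is a rational normal curve, then $V$ is the space of real binary forms of degree $2r$. The cone over $C$ is dual to the cone of non-negative forms, which are sums of squares. So it is the cone of positive semi-definite Hankel matrices.

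Conversely, let $C=\{x\colon L(1,x)\succeq0\}$ for a symmetric matrix $L$ of linear forms. As $C$ has interior points, we may assume that $L(w_0)$ is positive definite for some $w_0\in\{1\}\times C$, see \cite{RG}. Spectrahedra are basic closed, so $\Gamma$ is convex. The form $\det L$ vanishes on $\partial C$, hence on the cone over $S$.

Let $t\in R_{r-1}$ be general and $w=\sum\gamma(t_i)$. Let $\mu=\dim\ker L(w)$, and let $Q(v)$ be the determinant of the restriction of the bilinear form $L(v)$ to $\ker L(w)$. Then
\[
\det L(w+\epsilon v)=c\,\epsilon^\mu Q(v)+O(\epsilon^{\mu+1})
\]
with a constant $c\neq0$. The form $Q$ is hyperbolic with respect to $w_0$: we have $Q(w_0)\neq0$, and real lines through $[w_0]$ meet $\{Q=0\}$ only in real points. For $y\in\tX$ and complex $a_i,b_i,\lambda$, the path
\[
\epsilon\mapsto\sum(1+\epsilon a_i)\gamma(t_i+\epsilon b_i)+\epsilon\lambda\gamma(y)
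\]
starts at $w$ and lies in the cone over $S$. Hence $Q$ vanishes on $\spn{2t}+\C\gamma(y)$. So the equation of the plane curve $Y=\pi_t(\tX)$ divides $Q$, and it is hyperbolic with respect to the image of $w_0$.

A general real line through the image of $w_0$ therefore meets $Y$ transversally in $\deg Y$ real non-singular points, different from the $\pi_t(t_i)$. Their preimages in $\tX$ are real by Theorem \ref{Thm:Tan}(a). This gives an $h\in V(-2t)$ with $\deg Y$ simple zeros on $\Gamma$ and with $h''(t_i)\neq0$ for all $i$. As the $\gamma(t_i)$ are linearly independent, a small perturbation of $h$ splits each double zero $t_i$ into two simple real zeros. Convexity gives $2(r-1)+\deg Y\leq2r$. So $Y$ is a conic, and Lemma \ref{Lem:Conic} finishes the proof.
\end{proof}

\begin{Exm}
The assumption on stationary chords cannot be omitted. For $n=4$ and $e=2$, the curve of Proposition \ref{Prop:Sharp} has the convex hull
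\[
\{(s,z_0,z_1,z_2)\in\R^4\colon z_0^2\leq1-s,\ z_1^2\leq1+s,\ z_2^2\leq2+s\},
\]
because this set is convex and its slices for fixed $s$ are boxes with vertices on the curve. It is a spectrahedron, although the function $s$ has eight simple zeros on the curve.
\end{Exm}

\section{$\SO(2)$-orbitopes of arbitrary dimension}\label{sec:Orb}
Inside its affine hull, every $\SO(2)$-orbitope other than a point is affinely isomorphic to some $C_A$ with $\gcd A=1$ (\cite{Sinn}, Remark 2.5). Let $X_A\subset\A^{2r}$ be the Zariski closure of the orbit. After a complex linear change of coordinates, it is the image of $\C^\times$ under $z\mapsto(z^a,z^{-a})_{a\in A}$. This map is a closed embedding, because $z$ and $z^{-1}$ are monomials in its coordinates. So $X_A$ is non-singular, and its real locus is the orbit $|z|=1$, which is connected. The space $V$ consists of the real trigonometric polynomials with frequencies in $A\cup\{0\}$. It is closed under differentiation.

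\begin{Lem}\label{Lem:NoChords}
The orbitope $C_A$ has no stationary chords.
\end{Lem}

\begin{proof}
Suppose that the tangent lines at two distinct points $\theta_1,\theta_2$ of the circle meet. Then there is a non-trivial real relation
\[
\alpha_1g(\theta_1)+\beta_1g'(\theta_1)+\alpha_2g(\theta_2)+\beta_2g'(\theta_2)=0\qquad\text{for all }g\in V.
\]
Taking $g=1$ gives $\alpha_2=-\alpha_1$. Taking the real and imaginary parts of $e^{ia\theta}$ gives
\[
(\alpha_1+ia\beta_1)e^{ia\theta_1}=(\alpha_1-ia\beta_2)e^{ia\theta_2}\qquad\text{for all }a\in A.
\]
Comparing absolute values, we find $\beta_2=\pm\beta_1$. If $\beta_2=-\beta_1$, then the two factors in brackets are equal and non-zero, so $e^{ia\theta_1}=e^{ia\theta_2}$ for all $a\in A$. This is impossible since $\gcd A=1$. Hence $\beta_1=\beta_2\neq0$.

If the chord lies in $\partial C_A$, then some non-zero $f\in V$ with $f\geq0$ vanishes at $\theta_1$ and $\theta_2$. Let $2\mu$ be the smaller of the two orders of vanishing. The relation for $g=f^{(2\mu-1)}$ reads
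\[
f^{(2\mu)}(\theta_1)+f^{(2\mu)}(\theta_2)=0.
\]
But both terms are non-negative and at least one is positive.
\end{proof}

\begin{Thm}\label{Thm:Orb}
For every $A$, the variety $S_{r-1}(X_A)$ is an irreducible component of $\partial_aC_A$. For each $k\leq r$, a non-empty open set of $k$-tuples of points of the orbit span exposed simplicial faces of $C_A$.
\end{Thm}

\begin{proof}
By Lemma \ref{Lem:NoChords}, every real line is an axis. Apply Theorem \ref{Thm:Main}.
\end{proof}

\begin{Cor}
For an $\SO(2)$-orbitope $C_A$ of dimension $2r$, the following are equivalent.\\
(a) It is universal, that is, $A=\{1,\ldots,r\}$.\\
(b) It is a spectrahedron.\\
(c) It is basic closed.\\
(d) Its algebraic boundary is irreducible.\\
(e) All its faces are exposed.\\
(f) All its proper faces have dimension at most $r-1$.
\end{Cor}

\begin{proof}
The assumptions of Section \ref{sec:Basic} hold by Lemma \ref{Lem:NoChords}. By Theorem \ref{Thm:Equiv}, each of (d), (e) and (f) is equivalent to the convexity of the orbit as a curve. Condition (a) implies (b) by \cite{SSS}, Theorem 5.2. Condition (b) implies (c), by the principal minor criterion, and (c) implies convexity by Theorem \ref{Thm:Spec}(a). Finally, $\cos a_r\theta$ has $2a_r$ simple zeros on the orbit. So convexity forces $a_r\leq r$, which is (a).
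\end{proof}

\end{document}
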